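\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}

\title[Null-finite sets are Haar-null and Haar-meager]{A short proof that
null-finite Borel sets are Haar-null and Haar-meager}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Banakh and Jab\l o\'nska proved that a null-finite set in a complete metric
Abelian group is Haar-null if it is universally measurable, and Haar-meager if
it has the universal Baire property. We obtain both statements from one short
argument. The set is split into countably many pieces according to the last
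time a point returns to it, and each piece is shown to be small by flipping a
single coordinate of the Cantor cube. The proof uses only the regularity of the
product measure and the Baire Theorem. It works under a weaker hypothesis,
which also shortens the solution of the Baron--Ger Problem on mid-point convex
functions.
\end{abstract}
\maketitle

\section*{Introduction}

The classical theorems of Steinhaus \cite{St} and Piccard \cite{Pic} say that
$A-A$ is a neighborhood of zero whenever a Borel set $A\subset\IR$ has positive
measure or is non-meager. Kestelman \cite{Kes} and Borwein and Ditor \cite{BD}
found a stronger property of sets of positive measure, now called
shift-compactness: for each sequence $a_n\to0$, some $x\in A$ satisfies
$x+a_n\in A$ for infinitely many $n$. Its history, for both measure and
category, is told in \cite{MMO}.

In Polish Abelian groups, null and meager sets are replaced by the Haar-null
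sets of Christensen \cite{Ch} and the Haar-meager sets of Darji \cite{Darji}.
The corresponding theorems on $A-A$ are due to Christensen \cite{Ch} and
Jab\l o\'nska \cite{Jab}.

In 2017 Banakh and Jab\l o\'nska \cite{BJ} called a subset $A$ of a metric
group $X$ {\em null-finite} if, for some sequence $(a_n)_{n\in\w}$ tending to
zero, each $x\in X$ satisfies $x+a_n\in A$ for only finitely many $n$. They
answered a question of Baron and Ger \cite{BG} by means of the following result
\cite[Theorems 5.1 and 6.1]{BJ}.
\smallskip

\noindent{\bf Theorem} (Banakh, Jab\l o\'nska). {\em Let $A$ be a null-finite
set in a complete metric Abelian group. If $A$ is universally measurable, then
it is Haar-null. If $A$ has the universal Baire property, then it is
Haar-meager.}
\smallskip

In \cite{BJ} the two halves have unrelated proofs. The category half works in a
product of convergent sequences and intersects countably many comeager
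sections. The measure half works in $\prod_n\{0,\dots,2^n\}$. It passes to a
compact subset of a subcube, estimates the overlaps of this set with its
partial shifts, and selects infinitely many shifts whose intersection has
positive measure. Bingham and Ostaszewski \cite[Theorem 3]{BO1} independently
obtained the measure half for Polish groups, using Solecki's amenability at~1.
The category argument of \cite{BJ} is adapted in \cite[Theorem 10.3]{BGJS} to
yield an injective witness.

These proofs construct a point that is moved into $A$ by {\em infinitely many}
of the $a_n$. Our observation is that, once $A$ is split according to the last
return time, {\em one} $a_n$ is enough for a contradiction. The same map and
the same argument then serve for measure and for category.

The ingredients are old. The map $t\mapsto\sum t_na_n$ on the Cantor cube and
the flip of one coordinate come from the proofs of the theorems on $A-A$ in
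\cite[Theorem 2]{Ch} and \cite[Theorem 2]{Jab}, which also use sets of the form
$A\setminus\bigcup_n(A+a_n)$. We use neither theorem. Splitting by the last
return is familiar from the Poincar\'e Recurrence Theorem; see
\cite[Chapter 17]{Ox}. The passage from Steinhaus-type properties to
shift-compactness has been studied by other means in \cite{BO2}.

Section~\ref{s:prel} fixes the terminology, and Section~\ref{s:main} contains
the whole proof. In Section~\ref{s:ideal} the same argument settles a question
from \cite{BJ} on countable unions of null-finite sets. In
Section~\ref{s:convex} we deduce the solution of the Baron--Ger Problem, and
Section~\ref{s:prob} records an open problem.

\section{Preliminaries}\label{s:prel}

Groups are commutative and written additively, with neutral element $\theta$.
A {\em metric group} carries an invariant metric, and $\|x\|$ is the distance
from $x$ to $\theta$. Separability is not assumed. A {\em null-sequence} is a
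sequence tending to $\theta$. A subset $A$ of a metric group $X$ is
\begin{itemize}
\item {\em universally measurable} if it is measurable for every Radon
probability measure on $X$; such a set is {\em Haar-null} if one of these
measures vanishes on all translates of $A$;
\item a {\em uBP-set} (has the {\em universal Baire property}) if $g^{-1}(A)$
has the Baire property for every continuous map $g:K\to X$ on a non-empty
compact metrizable space $K$; such a set is {\em Haar-meager} if, for one of
these maps, the preimages of all translates of $A$ are meager.
\end{itemize}
Directly from the definitions, the universally measurable sets and the uBP-sets
form translation-invariant $\sigma$-algebras containing the Borel sets.

Let $\lambda$ be the completed fair coin-tossing measure on the Cantor cube
$2^\w=\{0,1\}^\w$. If $g:2^\w\to X$ is continuous, then the image $\mu$ of
$\lambda$ under $g$ is carried by a compact set, so it is Radon. A universally
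measurable set $E\subset X$ lies between two Borel sets of equal $\mu$-measure.
Hence $g^{-1}(E)$ is $\lambda$-measurable and $\lambda(g^{-1}(E))=\mu(E)$.

A {\em cylinder} is a subset of $2^\w$ obtained by fixing finitely many initial
coordinates. We need two textbook facts about a set $B\subset2^\w$.
\begin{itemize}
\item[(M)] {\em If $B$ is measurable and $\lambda(B)>0$, then
$\lambda(B\cap U)>\frac12\lambda(U)$ for some cylinder $U$.} Indeed, take an
open set $O\supset B$ with $\lambda(O)<2\lambda(B)$ and partition it into its
maximal cylinders. One of them will do.
\item[(C)] {\em If $B$ has the Baire property and is not meager, then $B\cap U$
is comeager in some cylinder $U$.} Indeed, $B$ differs by a meager set from a
non-empty open set, and any cylinder in that open set will do.
\end{itemize}

\section{Null-finite sets are Haar-null and Haar-meager}\label{s:main}

In this section we prove the theorem of Banakh and Jab\l o\'nska. The
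definition of a null-finite set imposes a condition on every $x\in X$. We shall
need it only for $x\in A$.

\begin{theorem}\label{t:main}
Let $A$ be a subset of a complete metric group $X$, and let $(a_n)_{n\in\w}$ be
a null-sequence such that
\begin{equation}\tag{$*$}
\{n\in\w:x+a_n\in A\}\ \text{ is finite for every }x\in A.
\end{equation}
\begin{enumerate}
\item If $A$ is universally measurable, then $A$ is Haar-null.
\item If $A$ is a uBP-set, then $A$ is Haar-meager.
\end{enumerate}
In particular, both statements hold for every null-finite set $A\subset X$.
\end{theorem}

\begin{proof}
Condition $(*)$ is inherited by subsequences, so we may assume that
$\sum_n\|a_n\|<\infty$. Since $X$ is complete, the series
$$\Sigma(t):=\sum_{n\in\w}t_na_n$$
converges uniformly and defines a continuous map $\Sigma:2^\w\to X$. Let
``small'' mean $\lambda$-null in case (1) and meager in case (2). It suffices
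to show that $\Sigma^{-1}(z+A)$ is small for every $z\in X$.

By $(*)$, the set $A$ is the union of the sets
$$A_k:=A\setminus\bigcup_{n\ge k}(A-a_n)
=\{x\in A:x+a_n\notin A\text{ for all }n\ge k\},\qquad k\in\w,$$
which are universally measurable in case (1) and uBP-sets in case (2). So it
suffices to show that each set $B:=\Sigma^{-1}(z+A_k)$ is small.

Suppose that $B$ is not small, and take a cylinder $U$ given by (M) or (C).
Choose a coordinate $n\ge k$ that is not fixed in $U$. Flipping this coordinate
is a measure-preserving homeomorphism of $U$. The set $B\cap U$ and its flipped
copy both fill more than half of $U$, or are both comeager in $U$, so they
meet. Thus $B$ contains two points $s,t$ that differ only at $n$, say $s_n=0$
and $t_n=1$. Then $x:=\Sigma(s)-z$ and $x+a_n=\Sigma(t)-z$ both lie in $A_k$.
As $n\ge k$, this contradicts the definition of $A_k$.
\end{proof}

The proof is now complete, and the rest of the paper draws consequences from
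it.

\begin{remark}
The witness $\Sigma$ can be made injective, which recovers
\cite[Theorem 10.3]{BGJS}. If $A\ne\emptyset$, then $(*)$ forces $a_n\ne\theta$
for large $n$, so the subsequence can be chosen with
$0<\|a_{n+1}\|\le\frac13\|a_n\|$. If $s,t\in2^\w$ first differ at $n$, then
$\|\Sigma(s)-\Sigma(t)\|\ge\|a_n\|-\sum_{m>n}\|a_m\|>0$.
\end{remark}

\begin{remark}\label{r:I}
Suppose that $\sum_n\|a_n\|<\infty$ and that $(*)$ holds with $\w$ replaced by
an infinite set $I\subset\w$. Then the sets $\Sigma^{-1}(z+A)$ are still small
for the map $\Sigma$ built from the whole sequence. One only has to take
$n\in I$ in the definition of $A_k$ and in the choice of the flipped
coordinate.
\end{remark}

\section{Countable unions of Borel null-finite sets}\label{s:ideal}

In this section we consider the set
$$P:=\{x\in X:x(i)\ne0\text{ for all }i\ge2\}$$
in the compact metrizable group $X:=\prod_{i\ge2}\IZ/i\IZ$. It is closed and
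has Haar measure $\prod_{i\ge2}\frac{i-1}i=0$. By \cite[Example 7.1]{BJ}, it
cannot be covered by countably many {\em closed} null-finite sets. The next
example gives a negative answer to the corresponding question for Borel sets
\cite[Problem 12.4]{BJ}, and hence to both parts of \cite[Problem 12.3]{BJ}.

\begin{example}
The set $P$ cannot be covered by countably many Borel null-finite sets.
\end{example}

\begin{proof}
Let $D_j$, $j\in\w$, be Borel null-finite subsets of $X$. Partition $\w$ into
infinite sets $I_j$, $j\in\w$. For each $j$, choose $(a_n)_{n\in I_j}$ to be a
subsequence of a null-sequence witnessing that $D_j$ is null-finite, so sparse
that $\|a_n\|\le2^{-n}$ and $a_n(i)=0$ for all $i\le2^{n+1}$. Let $\Sigma$ be
the map built from $(a_n)_{n\in\w}$.

Fix $i\ge2$, and let $m$ be the number of $n\in\w$ with $2^{n+1}<i$. The
coordinate $\Sigma(t)(i)$ depends only on $t_0,\dots,t_{m-1}$, so it takes at
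most $2^m<i$ values. Let $z(i)$ be a value that it omits. Then
$\Sigma(t)-z\in P$ for all $t\in2^\w$. By Remark~\ref{r:I}, every set
$\Sigma^{-1}(z+D_j)$ is $\lambda$-null, so some $t$ lies in none of them. For
this $t$ we have $\Sigma(t)-z\in P\setminus\bigcup_jD_j$.
\end{proof}

\section{Applications to additive and mid-point convex functions}
\label{s:convex}

In this section we deduce the solution of the Baron--Ger Problem. Throughout
it, $f:G\to\IR$ is either
\begin{itemize}
\item an additive function on a metric group $G=X$, or
\item a function on a non-empty open convex subset $G$ of a metric linear space
$X$ that is {\em mid-point convex}: $f(\frac{x+y}2)\le\frac12(f(x)+f(y))$ for
all $x,y\in G$.
\end{itemize}
The computation in the next proof is essentially that of
\cite[Theorems 9.1 and 11.1]{BJ}, and is included for completeness.

\begin{proposition}\label{p:blow}
If $f$ is discontinuous, then there is a null-sequence $(a_n)_{n\in\w}$ such
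that $f(x+a_n)\to+\infty$ for every $x\in G$.
\end{proposition}

\begin{proof}
After translating and subtracting a constant, we may assume that $f$ is
discontinuous at $\theta\in G$ and $f(\theta)=0$. Let $G$ contain the closed
ball of radius $r>0$ about $\theta$. There are $\e>0$ and points $x_n$ with
$\|x_n\|\le4^{-n}r$ and $|f(x_n)|\ge\e$. Since $f(x_n)+f(-x_n)\ge0$, a change
of sign gives $f(x_n)\ge\e$. Put $a_n:=2^nx_n$, so that $\|a_n\|\le2^{-n}r$. If
$f$ is additive, then $f(x+a_n)\ge f(x)+2^n\e$, and we are done.

If $f$ is mid-point convex, then induction on $k$ gives
$$f\big(2^{-k}u+(1-2^{-k})v\big)\le2^{-k}f(u)+(1-2^{-k})f(v)
\qquad(u,v\in G,\ k\in\w).$$
Given $x\in G$, fix $k\ge1$ with $y:=-x/(2^k-1)\in G$. For large $n$ we have
$x+a_n\in G$ and $2^{n-k}x_n=2^{-k}(x+a_n)+(1-2^{-k})y$. Applying the displayed
inequality first with $v=\theta$ and then with $v=y$, we get
$$2^{n-k}\e\le f(2^{n-k}x_n)\le2^{-k}f(x+a_n)+(1-2^{-k})f(y).$$
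Hence $f(x+a_n)\to+\infty$.
\end{proof}

So, if $f$ is discontinuous and bounded above on $A\subset G$, then $A$
satisfies $(*)$. If moreover $\overline A\subset G$, then $A$ is null-finite,
since for $x\notin G$ the points $x+a_n$ eventually leave $\overline A$. This
is the content of \cite[Theorems 9.1 and 11.1]{BJ}. Theorem~\ref{t:main} needs
only $(*)$, so in the next proof we need neither the condition on $\overline A$
nor the countable additivity of the Haar-null and Haar-meager ideals.

\begin{corollary}[Banakh, Jab\l o\'nska]
If $X$ is complete, then the following conditions are equivalent:
\begin{enumerate}
\item $f$ is continuous;
\item $f$ is bounded above on a universally measurable set $A\subset G$ that is
not Haar-null;
\item $f$ is bounded above on a uBP-set $A\subset G$ that is not Haar-meager.
\end{enumerate}
\end{corollary}

\begin{proof}
If $f$ is discontinuous, then every set on which it is bounded above satisfies
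$(*)$, so (2) and (3) fail by Theorem~\ref{t:main}. If $f$ is continuous, then
it is bounded above on a non-empty open set. Such a set is neither Haar-null
nor Haar-meager, because it can be translated to contain a point of the support
of a given Radon measure, or of the range of a given map.
\end{proof}

\section{An Open Problem}\label{s:prob}

The sets $A_k$ in the proof of Theorem~\ref{t:main} satisfy $a_n\notin A_k-A_k$
for $n\ge k$. Thus every Borel null-finite set is a countable union of Borel
sets whose difference sets are not neighborhoods of $\theta$. We do not know
whether the reverse decomposition is possible.

\begin{problem}
Let $A$ be a Borel subset of a Polish Abelian group such that $A-A$ is not a
neighborhood of $\theta$. Is $A$ a countable union of Borel null-finite sets?
\end{problem}

\end{document}
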